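\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Integrable discretizations of arbitrary order and a convergent self-adaptive moving mesh method for a coupled short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct integrable semi-discretizations and full discretizations of arbitrarily high order for a coupled short pulse (CSP) equation with periodic boundary conditions. The two Lax matrices are polynomials of degree $d$ in the spectral parameter and of degree $m$ in its inverse. The case $d=m=1$ gives the equations of Feng, Chen, Chen, Maruno and Ohta. A time step needs no nonlinear iteration, costs $O(N)$ operations on $N$ cells and conserves the spectral curve. Under a nondegeneracy condition, which always holds for the scalar short pulse equation, we prove that the resulting moving mesh method converges on every finite time interval, even after loops have formed. For smooth data the order is $2d$ in space and $2m$ in time. For Lipschitz data the orders are $d$ and $2m$, and the error decays faster than exponentially as $d$ and $m$ grow.
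\end{abstract}

\section{Introduction}
The short pulse (SP) equation
\begin{equation}
u_{xt}=u+\tfrac16(u^3)_{xx}
\end{equation}
is the model of Sch\"afer and Wayne \cite{SW} for optical pulses that last only a few cycles. A hodograph transformation takes it to the sine-Gordon equation \cite{SS}. Smooth solutions can break in finite time \cite{LPS}, and the hodograph variables continue them as curves with loops. This paper concerns the two-component generalization
\begin{equation}\label{CSP}
u_{xt}=u+\tfrac16(u^3)_{xx}+\tfrac12v^2u_{xx},\qquad
v_{xt}=v+\tfrac16(v^3)_{xx}+\tfrac12u^2v_{xx},
\end{equation}
which is due to Feng \cite{F}. This coupled short pulse (CSP) equation is linked to a pair of sine-Gordon equations \cite{F,BS}, and it reduces to the SP equation for $v=0$.

Integrable discretizations of the SP equation, their geometry and their Lax pairs were found in \cite{FMO1,FIKMO,FMO2}. Feng, Chen, Chen, Maruno and Ohta \cite{FCCMO} obtained one semi-discrete and one fully discrete analogue of \eqref{CSP}, together with soliton solutions. They computed the continuous limits formally, and their simulations combine the semi-discrete system with an Euler-type time step. More recently Hori \emph{et al.}\ treated nonzero boundary values \cite{HMOF} and gave a practical integrable full discretization of a different multi-component SP system \cite{HTMOF}, whose accuracy they tested against exact solutions. Periodic moving mesh schemes based on the sine-Gordon equation appear in \cite{SOMF}.

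Two error analyses are close to our problem. Bobenko, Matthes and Suris \cite{BMS} proved first-order convergence of Hirota's integrable sine-Gordon lattice for the Goursat problem. Zhang and Xia \cite{ZX} designed high-order discontinuous Galerkin schemes for SP-type equations, including \eqref{CSP}, and proved semi-discrete error bounds for smooth solutions of the associated coupled dispersionless system. Those schemes preserve selected invariants rather than the integrable structure. We know of no integrable discretization of an SP-type equation of order higher than two, and of no convergence proof for the existing ones in the periodic case.

Here we obtain integrability, arbitrary order and an error bound for general data at the same time. The exact transfer matrices of the cells obey a closed lattice equation, and this equation preserves polynomials of any degree $d$ in the spectral parameter. The whole spatial error is therefore committed once, when the initial transfer matrices are replaced by polynomials. A suitable scalar factor, inserted before the truncation, raises the order from $d$ to $2d$.

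Several of our tools are known. Solving and discretizing Lax equations by factorization goes back to \cite{Sy,MV}; see \cite{Su}, and \cite{K} for the sine-Gordon lattice. Schiff \cite{Sc} derived KdV lattices by approximating the exponential in a loop group factorization. Closing a periodic Darboux step by an eigenvector of the monodromy matrix is used in \cite{PSW}, and polynomial approximation of transfer matrices underlies the fast nonlinear Fourier transform \cite{WP}. Isospectral integrators of any order exist for matrix flows \cite{CIZ}. For the Benjamin--Ono and related equations, convergent schemes have been built from explicit solution formulas \cite{ACD,AL}.

Section 2 gives the semi-discrete systems and section 3 the fully discrete ones. Section 4 describes the numerical method and states the error bounds, which are the main result. Section 5 contains concluding remarks. Proposition 1 and Theorems 1--3 are proved in Appendices A--D.

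\section{Integrable semi-discretizations of arbitrary degree}
We first specify the continuous problem. Let the initial data $u_0,v_0$ be real, Lipschitz and periodic with a common period, and let $\oint$ denote the integral over one period. At $t=0$ put
\begin{equation}
\ell=\oint\sqrt{(1+u_x^2)(1+v_x^2)}\,dx,\qquad L^\pm=\oint(1\mp u_xv_x)\,dx .
\end{equation}
We assume throughout that the data satisfy
\begin{equation}\label{hyp}
\oint(u\pm v)(1\mp u_xv_x)\,dx=0,\qquad L_*:=\min(|L^+|,|L^-|)>0 .
\end{equation}
The first condition holds for every smooth periodic solution, as one sees by integrating \eqref{CSP} over a period. The second is a nondegeneracy condition, and it is automatic when $v=0$. Such constraints for the periodic sine-Gordon equation are discussed in \cite{SOMF,SM,W}.

Let $\alpha=\arctan u_x$ and $\beta=\arctan v_x$. Define $y$ by $dy=dx/(\cos\alpha\cos\beta)$, with $y=0$ at $x=0$, so that the period in $y$ is $\ell$. At $t=0$ set
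\begin{equation}\label{data}
\sigma^\pm=\alpha\pm\beta,\qquad Z^\pm=X^\pm+\ii U^\pm=x\mp\int_0^xu_xv_x\,dx+\ii(u\pm v).
\end{equation}
Then $Z^\pm_y=e^{\ii\sigma^\pm}$, and in particular $|L^\pm|\le\ell$. The two signs are treated alike, and we usually omit them. Consider the system
\begin{equation}\label{SG}
Z_y=e^{\ii\sigma},\qquad \sigma_s=U,\qquad X_s=-\tfrac12U^2,\qquad Z(y+\ell,s)=Z(y,s)+L .
\end{equation}
The next statement is a periodic version of the transformation of \cite{F}.

\begin{proposition}
The system \eqref{SG} with initial values \eqref{data} has a unique solution with $\sigma\in C^1(\mathbb R;L^\infty)$. For smooth data the formulas
\begin{equation}\label{back}
x=\tfrac12(X^++X^-),\qquad u=\tfrac12(U^++U^-),\qquad v=\tfrac12(U^+-U^-),\qquad t=s
\end{equation}
solve \eqref{CSP} wherever $x_y\ne0$. Every smooth periodic solution with data $u_0,v_0$ is of this form.
\end{proposition}

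See Appendix A for the proof. We call \eqref{back} the exact solution. It exists for all times, whether or not it remains a graph over $x$.

To write the Lax pair, let
\[
\dg{c}=\begin{pmatrix}c&0\\0&\bar c\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Lambda=\lambda E .
\]
Then $\Lambda\dg c=\dg{\bar c}\Lambda$ and $\Lambda^2=\lambda^2$. For $F=\sum_j\dg{f_j}\Lambda^j$ we write $[F]_j=f_j$, and $F_{\le d}$, $F_{>d}$ for the sums over $j\le d$ and $j>d$. By \eqref{SG}, the equations
\begin{equation}\label{Lax}
\Psi_y=\dg{e^{\ii\sigma}}\Lambda\Psi,\qquad \Psi_s=V\Psi,\qquad V=\tfrac14\left(\Lambda^{-1}+\dg{2\ii U}\right)
\end{equation}
are compatible. Hence the transfer matrix $\Phi(y',y)$ of the first equation satisfies
\begin{equation}\label{Phi}
\partial_s\Phi(y',y)=V(y')\Phi(y',y)-\Phi(y',y)V(y).
\end{equation}

We now divide a period into $N$ cells of length $h=\ell/N$ and impose \eqref{Phi} on polynomials. A \emph{chain of degree $d$} consists of points $Z_k=X_k+\ii U_k$ and matrices
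\[
P_k=1+\sum_{j=1}^d\dg{c_{k,j}}\Lambda^j=P_{k+N},\qquad k\in\mathbb Z,
\]
such that, with the monodromy matrix $M_k=P_{k+N-1}\cdots P_{k+1}P_k$,
\begin{equation}\label{chain}
Z_{k+1}-Z_k=c_{k,1},\qquad \sum_{k=0}^{N-1}c_{k,1}=L,\qquad U_k=\frac{\im[M_k]_2}{2L}.
\end{equation}
These conditions are consistent. Indeed, the coefficient of $\Lambda^2$ in $M_{k+1}P_k=P_kM_k$ gives
\begin{equation}\label{cons}
[M_{k+1}]_2-[M_k]_2=2\ii L\im c_{k,1},
\end{equation}
so the last condition in \eqref{chain} only fixes $U_0$.

\begin{theorem}
For every $d\ge1$ the equations
\begin{equation}\label{semi}
\frac{dc_{k,j}}{ds}=\frac{\ii}{2}\Big[\big(U_{k+1}-(-1)^jU_k\big)c_{k,j}-\im c_{k,j+1}\Big],\qquad
\frac{dX_k}{ds}=-\frac12U_k^2,
\end{equation}
where $1\le j\le d$ and $c_{k,d+1}=0$, define a global flow on chains of degree $d$. It has the Lax representation
\begin{equation}\label{semiLax}
\frac{dP_k}{ds}=V_{k+1}P_k-P_kV_k,\qquad V_k=\tfrac14\left(\Lambda^{-1}+\dg{2\ii U_k}\right),
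\end{equation}
and it conserves the polynomials $\det P_k(\lambda)$ and $\tr M_k(\lambda)$.
\end{theorem}

This is proved in Appendix B. The semi-discrete CSP equation of degree $d$ consists of one chain for each sign, with $x_k,u_k,v_k$ defined by \eqref{back}.

Let us look at the first two cases, writing $\Delta f_k=f_{k+1}-f_k$. For $d=1$,
\[
\frac{d}{ds}\Delta U^\pm_k=\tfrac12(U^\pm_{k+1}+U^\pm_k)\Delta X^\pm_k,\qquad
\frac{d}{ds}\Delta X^\pm_k=-\tfrac12\Delta (U^\pm_k)^2 .
\]
On the invariant set $|c^+_{k,1}|=|c^-_{k,1}|$ we have $\Delta X_k^\pm=\delta_k\mp\Delta u_k\Delta v_k/\delta_k$ whenever $\delta_k=\Delta x_k\neq0$. Substituting this gives the system in Theorem 1 of \cite{FCCMO}. For $d=2$ each cell carries one more complex unknown for each sign:
\[
\frac{dc_{k,1}}{ds}=\frac\ii2\big[(U_{k+1}+U_k)c_{k,1}-\im c_{k,2}\big],\qquad
\frac{dc_{k,2}}{ds}=\frac\ii2(U_{k+1}-U_k)c_{k,2}.
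\]
Theorem 3 will show that this system is accurate to fourth order.

\section{Full discretizations of the coupled short pulse equation}
The time step uses the polynomials
\begin{equation}
R_p(z)=\sum_{l=0}^p\nu_{p,l}z^l,\qquad \nu_{p,l}=\frac1{l!}\prod_{j=0}^{l-1}\frac{2p-2j}{2p-j}\le\frac1{l!},
\end{equation}
for which $R_p(z)/R_p(-z)$ is the diagonal Pad\'e approximant of $e^{2z}$. We recall the classical facts that we need. One has $zR_p''-2(p+z)R_p'+2pR_p=0$ and $R_p(0)=1$, so the zeros of $R_p$ are simple. The function $f=e^{-z}R_p$ satisfies $zf''-2pf'-zf=0$, so its Taylor coefficients obey $j(j-1-2p)f_j=f_{j-2}$. Splitting $f$ into its even and odd parts, we get
\begin{equation}\label{pade}
e^{-z}R_p(z)=\mu_p(z)+\varepsilon_p(z),\qquad \varepsilon_p(z)=O(z^{2p+1}),
\end{equation}
\begin{equation}\label{mu}
\mu_p(z)=\sum_{l\ge0}\mu_{p,l}z^{2l},\qquad \mu_{p,0}=1,\qquad \mu_{p,l}=\frac{\mu_{p,l-1}}{2l(2l-1-2p)} .
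\end{equation}
The coefficients of $\mu_p$ and $\varepsilon_p$ are bounded in modulus by those of $e^{2z}$.

Call a chain \emph{admissible} if
\begin{equation}\label{adm}
\det P_k(\ii\xi)\le\left(1+25h^2\xi^2/d^2\right)^{4d}\qquad\text{for all $k$ and all real $\xi$}.
\end{equation}
This condition involves only conserved quantities, and the initial chains of section 4 always satisfy it. We also fix the constants
\begin{equation}\label{r}
r=10^{-5}L_*/\ell^2,\qquad \tau_0=r/8,
\end{equation}
which we have not tried to optimize. For a time step $\tau$ and an integer $m\ge1$, put $\lambda_j=\tau/(4z_j)$, where $z_1,\dots,z_m$ are the zeros of $R_m$. A tilde denotes the next time level.

\begin{theorem}
Let $(P_k,Z_k)$ be an admissible chain of degree $d$, and let $0<\tau\le\tau_0$.
\begin{enumerate}
\item[(i)] The matrix $M_k(\lambda_j)$ has exactly one eigenvector $(1,\rho_{k,j})^T$ with $\re\rho_{k,j}>0$. With $w_{k,m}=\nu_{m,m}(\tau/4)^m$, the linear system
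\begin{equation}\label{lin}
\sum_{\substack{0\le l\le m\\ l\ \mathrm{even}}}w_{k,l}\lambda_j^{-l}
+\rho_{k,j}\sum_{\substack{0\le l\le m\\ l\ \mathrm{odd}}}w_{k,l}\lambda_j^{-l}=0,\qquad j=1,\dots,m,
\end{equation}
has a unique solution $w_{k,0},\dots,w_{k,m-1}$, and $w_{k,0}\ne0$.
\item[(ii)] The equations
\begin{equation}\label{full}
\tilde P_kD_k=D_{k+1}P_k,\qquad D_k=\sum_{l=0}^m\dg{w_{k,l}}\Lambda^{-l},
\end{equation}
\begin{equation}\label{fullZ}
\tilde Z_k=\frac{w_{k,m-1}}{w_{k,m}}-\frac{2m(m+1)}{\tau}+
\begin{cases}Z_k,&m\text{ even},\\ \bar Z_k,&m\text{ odd},\end{cases}
\end{equation}
define an admissible chain $(\tilde P_k,\tilde Z_k)$ of degree $d$.
\item[(iii)] This map conserves $\det P_k(\lambda)$ and $\tr M_k(\lambda)$. The maps belonging to different pairs $(m,\tau)$ commute with each other and with the flow of Theorem 1.
\end{enumerate}
\end{theorem}

Appendix C contains the proof. Equation \eqref{full} is the compatibility condition of the discrete Lax pair $\Psi_{k+1}=P_k\Psi_k$, $\tilde\Psi_k=D_k\Psi_k$.

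For $d=m=1$ we have $\lambda_1=-\tau/4$ and $w_{k,0}=\rho_{k,1}=1+\frac\tau4(\tilde Z_k-\bar Z_k)$. The coefficient of $\Lambda$ in \eqref{full} is then
\[
\Delta\tilde Z_k\left[1+\frac\tau4\big(\overline{\tilde Z_k}-Z_k\big)\right]
=\Delta Z_k\left[1+\frac\tau4\big(\tilde Z_{k+1}-\bar Z_{k+1}\big)\right].
\]
Its real and imaginary parts, for the two signs, are the four equations in Theorem 2 of \cite{FCCMO}. The parameter $b$ of that paper is $\tau/2$, and its two auxiliary variables are $X^\pm/2$.

\section{Integrable self-adaptive moving mesh method}
\subsection{Numerical scheme}
At $s=0$ the transfer matrix of the $k$th cell is $\Phi_k=\Phi(kh+h,kh)=\sum_{j\ge0}\dg{I_{k,j}}\Lambda^j$, where $I_{k,0}=1$ and
\begin{equation}\label{iter}
I_{k,j}=\int_{kh+h>y_1>\dots>y_j>kh}\exp\Big(\ii\sum_{l=1}^j(-1)^{l-1}\sigma(y_l,0)\Big)\,dy_1\cdots dy_j .
\end{equation}
For each sign we start from $P_k=\big(\mu_d(h\lambda)\Phi_k\big)_{\le d}$ and the exact abscissas:
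\begin{equation}\label{init}
c_{k,j}=\sum_{0\le2l\le j}\mu_{d,l}h^{2l}I_{k,j-2l},\qquad X_k=X(kh,0).
\end{equation}
The values $U_k$ are given by \eqref{chain}. Since $c_{k,1}=Z(kh+h,0)-Z(kh,0)$, equation \eqref{cons} shows that this is a chain. For $d=2$, for example, $c_{k,2}=I_{k,2}-h^2/6$.

One time step consists of the following operations.
\begin{enumerate}
\item For each $j$, form the $2\times2$ matrix $M_0(\lambda_j)$ and find $\rho_{0,j}$ from a quadratic equation.
\item Obtain the other $\rho_{k,j}$ from $(1,\rho_{k+1,j})^T\propto P_k(\lambda_j)(1,\rho_{k,j})^T$.
\item Solve the $m\times m$ system \eqref{lin} at each node.
\item Read off $\tilde c_{k,d},\dots,\tilde c_{k,1}$, in this order, from \eqref{full}, and $\tilde Z_k$ from \eqref{fullZ}.
\end{enumerate}
This takes $O(N(dm+m^3))$ arithmetic operations and $m$ square roots for each sign. After $n$ steps, \eqref{back} gives the mesh points $x_k^n$ and the values $u_k^n$, $v_k^n$.

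\subsection{Error estimates}
We compare with the exact solution as a function of $(y,s)$, and put
\[
\mathcal E^n=\max_k\Big(|x_k^n-x(kh,n\tau)|+|u_k^n-u(kh,n\tau)|+|v_k^n-v(kh,n\tau)|\Big).
\]

\begin{theorem}
Let $u_0,v_0$ be periodic Lipschitz functions satisfying \eqref{hyp}. Let $d,m,N\ge1$ and $0<\tau\le\tau_0$.
\begin{enumerate}
\item[(i)] The chains \eqref{init} are admissible. The scheme is defined for all $n\ge0$, and $|u_k^n|,|v_k^n|\le1/r$.
\item[(ii)] There is a constant $C$, depending only on $\ell$ and $L_*$, such that for all $n\geq0$
\begin{equation}\label{rough}
\mathcal E^n\le Ce^{Cn\tau}\left(\frac{N^{-d}}{(d+1)!}+\frac{(\tau/\tau_0)^{2m}}{(2m+1)!}\right).
\end{equation}
\item[(iii)] If $u_0,v_0\in C^{d+1}$, there is a constant $C'$, depending only on $d$ and the data, such that
\begin{equation}\label{smooth}
\mathcal E^n\le Ce^{Cn\tau}\left(C'h^{2d}+\frac{(\tau/\tau_0)^{2m}}{(2m+1)!}\right).
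\end{equation}
\end{enumerate}
The semi-discrete solution with initial values \eqref{init} satisfies the same bounds at every time $s\geq0$, with $s$ in place of $n\tau$ and without the term containing $m$.
\end{theorem}

The proof is given in Appendix D. No relation between $\tau$ and $h$ is required. Already for $d=m=1$ the theorem adds to \cite{FCCMO}: the fully discrete equations of that paper, started from \eqref{init}, converge with order two in space and in time.

\begin{remark}
While the exact solution is a graph with $|u_x|\le K$, the value $u_k^n$ differs by at most $(1+K)\mathcal E^n$ from the exact value of $u$ at the physical point $(x_k^n,n\tau)$. The same holds for $v$. The points $x(kh,s)$ divide a period into intervals on which $\sqrt{(1+u_x^2)(1+v_x^2)}$ has equal integrals, and the computed mesh lies within $\mathcal E^n$ of them. In this sense the mesh adapts itself to steep parts of the pulse.
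\end{remark}

\begin{remark}
The bound \eqref{rough} has high order although no smoothness is assumed. This is possible because the data enter through the integrals \eqref{iter} and not through point values. The theorem takes these integrals as given and assumes exact arithmetic. For piecewise linear data they are elementary.
\end{remark}

\section{Conclusions}
The discrete CSP equations of \cite{FCCMO} are the first members of a family of integrable lattices indexed by two degrees $d$ and $m$. For nondegenerate periodic data, every member gives a moving mesh method that is bounded for all times and converges through wave breaking. Its orders are $(2d,2m)$ for smooth data and $(d,2m)$ for Lipschitz data. Setting $v=0$ gives the same results for the SP equation with arbitrary periodic Lipschitz data of mean zero.

We have not treated the degenerate case $L^+L^-=0$, or the problem on the whole line and its soliton solutions. The constants $\tau_0$ and $C$ come from crude estimates and deteriorate for long periods. No numerical experiments are reported, so the range of step sizes that is useful in practice remains to be determined.

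\appendix
\section{Proof of Proposition 1}
A solution of \eqref{SG} has $\int_0^\ell e^{\ii\sigma}dy=L$. Differentiating the imaginary part in $s$ gives $\int_0^\ell U\cos\sigma\,dy=0$. Since $U_y=\sin\sigma$, it follows that
\begin{equation}\label{ode}
\sigma_s=U=S-\frac1L\int_0^\ell S\cos\sigma\,dy,\qquad S(y)=\int_0^y\sin\sigma\,dy' .
\end{equation}
The right side is bounded and globally Lipschitz on $L^\infty(0,\ell)$. So \eqref{ode} has a unique global solution, which proves uniqueness.

Conversely, take this solution. By \eqref{hyp}, $U=u_0\pm v_0$ at $s=0$. The integral $H(s)=\int_0^\ell e^{\ii\sigma}dy$ satisfies
\[
H_s=\ii\Big(1-\frac{\re H}{L}\Big)\int_0^\ell S\cos\sigma\,dy-\frac{U(\ell,s)+U(0,s)}{2}\im H .
\]
Thus $|H_s|\le C|H-L|$, and $H\equiv L$ by Gronwall's lemma. Hence $U(\ell,s)=U(0,s)$, and we extend $\sigma$ and $U$ periodically. Define $X$ by $X_s=-U^2/2$. Then $(X_y-\cos\sigma)_s=0$, and \eqref{SG} holds.

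For smooth data, the relations $\sigma_s=U$ and $U_y=\sin\sigma$ show inductively that the solution is smooth. Define $\alpha,\beta$ for all $s$ by $\sigma^\pm=\alpha\pm\beta$. Then \eqref{back} gives
\[
x_y=\cos\alpha\cos\beta,\qquad u_y=\sin\alpha\cos\beta,\qquad \alpha_s=u,\qquad x_s=-\tfrac12(u^2+v^2).
\]
Where $x_y\ne0$ we get $u_x=\tan\alpha$, and $\alpha_s=u$ becomes
\[
\big(\partial_t-\tfrac12(u^2+v^2)\partial_x\big)u_x=u(1+u_x^2).
\]
This is the first equation of \eqref{CSP}. The second follows from $\beta_s=v$.

Finally, given a smooth periodic solution of \eqref{CSP}, transport the label $y$ along the curves $x_s=-(u^2+v^2)/2$. Then $\alpha=\arctan u_x$ and $\beta=\arctan v_x$ satisfy $\alpha_s=u$ and $\beta_s=v$. Both $x_y$ and $\cos\alpha\cos\beta$ solve $f_s=-(uu_x+vv_x)f$, so they remain equal. Hence $(u\pm v)_y=\sin(\alpha\pm\beta)$. Defining $X^\pm$ as above, we obtain \eqref{SG} and \eqref{back}. \qed

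\section{Proof of Theorem 1}
Work on the affine space $\sum_kc_{k,1}=L$, with $U_k$ defined by the last formula of \eqref{chain}. Put $c_{k,0}=1$. The matrix $V_{k+1}P_k-P_kV_k$ contains only the powers $\Lambda^j$ with $0\le j\le d$, and the coefficient of $\Lambda^j$ is
\[
\tfrac14(\bar c_{k,j+1}-c_{k,j+1})+\tfrac\ii2\big(U_{k+1}-(-1)^jU_k\big)c_{k,j}.
\]
For $j=0$ this vanishes by \eqref{cons}. For $j\ge1$ it is the right side of \eqref{semi}. This proves \eqref{semiLax}, and hence $dM_k/ds=V_kM_k-M_kV_k$.

The coefficient of $\Lambda$ in this commutator is
\begin{equation}\label{tangent}
\ii U_kL-\tfrac\ii2\im[M_k]_2=0,
\end{equation}
so the vector field is tangent to the affine space. The real part of the equation for $c_{k,1}$ is $d(\re c_{k,1})/ds=-(U_{k+1}^2-U_k^2)/2$, which agrees with the equation for $X_k$. Thus chains remain chains.

The trace of $M_k$ is conserved, and so is $\det P_k$ because $\tr V_k=0$. For real $\xi$ the matrix $P_k(\ii\xi)$ has the form $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. Its operator norm therefore satisfies
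\begin{equation}\label{norm}
|P_k(\ii\xi)|^2=\det P_k(\ii\xi).
\end{equation}
So $P_k$ stays bounded at any $d+1$ points of the imaginary axis. Its coefficients stay bounded, and the flow is global. \qed

\section{Proof of Theorem 2}
Let $\cA$ be the real Banach algebra of series $F=\sum_{j\in\mathbb Z}\dg{f_j}\Lambda^j$ with norm $\|F\|=\sum|f_j|r^j$. It is the direct sum of the subalgebras $\cA_{>0}$ and $\cA_{\le0}$, and both projections have norm one. Real series in $\lambda^2$ are central. With $J=\mathrm{diag}(1,-1)$, every element satisfies
\begin{equation}\label{sym}
\overline{F(\bar\lambda)}=EF(\lambda)E,\qquad F(-\lambda)=JF(\lambda)J .
\end{equation}
From now on $C$ denotes constants that depend only on $\ell$ and $L_*$.

Let $\cM$ be the set of series $M=1+L\Lambda+\sum_{j\ge2}\dg{a_j}\Lambda^j$ with $|a_j|\le e(20\ell)^j$. For $M\in\cM$ write the traceless part as
\[
K=M-\tfrac12\tr M=L\Lambda(1+T),\qquad T\in\cA_{>0}.
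\]
By \eqref{r}, $\|T\|\le(|L|r)^{-1}\sum_{j\ge2}e(20\ell r)^j\le0.011$. The square of a traceless $2\times2$ matrix is scalar. So $K^2=L^2\lambda^2(1+\kappa)$, where $\kappa\in\cA_{>0}$ is a real series in $\lambda^2$ and $\|\kappa\|\le0.023$. Define
\begin{equation}
Q(M)=\frac{K}{L\lambda^2\sqrt{1+\kappa}}=\Lambda^{-1}(1+T)(1+\kappa)^{-1/2}.
\end{equation}

\begin{lemma}
The monodromy matrices of an admissible chain lie in $\cM$. For $M,M'\in\cM$ and $Q=Q(M)$,
\begin{gather*}
Q^2=\lambda^{-2},\qquad Q_{\le0}=\Lambda^{-1}+\dg{\ii\im[M]_2/L},\qquad \|\Lambda Q-1\|\le0.03,\\
\|Q\|\le2/r,\qquad \|Q(M)-Q(M')\|\le C\|M-M'\|.
\end{gather*}
If $M'=qM$ for a real power series $q=1+O(\lambda^2)$ in $\lambda^2$, then $Q(M')=Q(M)$.
\end{lemma}

\begin{proof}
The function $P_k(\lambda)/(1+5h\lambda/d)^{4d}$ is holomorphic for $\re\lambda\ge0$ and tends to zero at infinity. By \eqref{adm} and \eqref{norm}, its norm is at most one on the imaginary axis. The maximum principle gives $|P_k(\lambda)|\le e^{20h|\lambda|}$ for $\re\lambda\ge0$, and \eqref{sym} extends this to all $\lambda$. Hence $|M_k(\lambda)|\le e^{20\ell|\lambda|}$. Cauchy's estimate on $|\lambda|=1/(20\ell)$ shows that $M_k\in\cM$.

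The identities and bounds follow from the definition of $Q$, the bounds on $T$ and $\kappa$, and $\|T-T'\|\le\|M-M'\|/(|L|r)$. Multiplying $M$ by $q$ multiplies both $K$ and $\sqrt{1+\kappa}$ by $q$.
\end{proof}

The next two lemmas are the standard factorization argument \cite{Sy,Su} in the form that we need.

\begin{lemma}
If $\|G-1\|\le1/4$, there is exactly one $B=B(G)\in1+\cA_{>0}$ such that $D=BG\in\cA_{\le0}$. Both $\|B-1\|$ and $\|D-1\|$ are at most $\frac43\|G-1\|$, so $B^{-1}\in1+\cA_{>0}$ and $D^{-1}\in\cA_{\le0}$. For two such elements, $\|B(G)-B(G')\|\le2\|G-G'\|$.
\end{lemma}

\begin{proof}
The condition reads $B=1-(B(G-1))_{>0}$. The right side is a contraction in $B$ with constant $1/4$, so there is a unique solution, and $\|B\|\le4/3$. Also $D=1+(B(G-1))_{\le0}$. This gives the two bounds. Subtracting the equations for $G$ and $G'$ gives $\frac34\|B-B'\|\le\frac43\|G-G'\|$.
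\end{proof}

If $\|Q\|\le2/r$ and $\tau\le\tau_0$, then $\|\tau Q/4\|\le1/16$. Hence for $f=R_m$ or $f=\exp$ we can define
\begin{equation}\label{step}
\mathcal S_f(Q,Z)=\big(BQB^{-1},\,Z+[B]_1\big),\qquad B=B\big(f(\tau Q/4)\big).
\end{equation}
For $Q=Q(M)$, direct expansion gives
\begin{equation}\label{Ushift}
[BQB^{-1}]_0=[Q]_0+2\ii\im[B]_1 .
\end{equation}

\begin{lemma}
Let $M(s)\in\cM$ and $Z(s)=X+\ii U$ satisfy $M_s=VM-MV$, $U=\im[M]_2/(2L)$ and $X_s=-U^2/2$, with $V$ as in \eqref{Lax}. Then $\mathcal S_{\exp}$ advances the pair $(Q(M),Z)$ by the time $\tau$.
\end{lemma}

\begin{proof}
We may start at $s=0$. By Lemma 1, $V=Q_{\le0}/4$. The trace of $M$ and the series $\kappa$ are conserved, so $Q_s=VQ-QV=-\frac14(Q_{>0}Q-QQ_{>0})$. Solve
\[
B_s=-\tfrac14Q_{>0}B,\qquad D_s=\tfrac14Q_{\le0}D,\qquad B(0)=D(0)=1
\]
in $1+\cA_{>0}$ and $\cA_{\le0}$. Then $Q(s)=BQ(0)B^{-1}$ and $(B^{-1}D)_s=\frac14B^{-1}QD=\frac14Q(0)B^{-1}D$. Hence $Be^{sQ(0)/4}=D$, so $B$ is the factor of Lemma 2. The constant term of $Q^2=\lambda^{-2}$ gives $\re[Q]_1=2U^2$, whence $\partial_s\re[B]_1=-U^2/2$. Together with \eqref{Ushift}, this gives $Z(s)=Z(0)+[B]_1$.
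\end{proof}

\emph{Proof of (i).} Put $Q_k=Q(M_k)$, $G_k=R_m(\tau Q_k/4)$ and $B_k=B(G_k)$. We omit the index $k$ in this part. Since $R_m$ has no zero in $|z|\le1/32$, we have $0<|\lambda_j|<r$.

For $0<|\lambda|\le r$, the eigenlines of $M(\lambda)$ are the ranges of the projectors $\Pi_1=(1+\lambda Q)/2$ and $\Pi_2=(1-\lambda Q)/2$. By Lemma 1, $|\lambda Q(\lambda)-E|\le0.03$. So a vector $\psi$ in the first range has $|E\psi-\psi|\le0.03|\psi|$, and one in the second has $|E\psi+\psi|\le0.03|\psi|$. The two ranges are thus spanned by vectors $(1,\rho)^T$ with $\re\rho>0$ and $\re\rho<0$, respectively. Moreover,
\begin{equation}\label{G}
G=R_m\Big(\frac{\tau}{4\lambda}\Big)\Pi_1+R_m\Big(-\frac{\tau}{4\lambda}\Big)\Pi_2 .
\end{equation}

Let $g_l=\nu_{m,l}(\tau/4)^l$. The lowest term of $G$ is $g_m\Lambda^{-m}$. Hence $D=BG$ has the form stated in \eqref{full}, with $w_m=g_m$. By \eqref{G}, $D(\lambda_j)(1,\rho_j)^T=0$, and the first component of this equation is \eqref{lin}. Lemma 2 gives $|w_0-1|\le1/3$.

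For uniqueness, let the coefficients of $W=\sum_{l=0}^{m-1}\dg{w'_l}\Lambda^{-l}$ solve the homogeneous system. The set of the $\lambda_j$ is closed under conjugation. By the first symmetry in \eqref{sym}, the equation at $\bar\lambda_j$ says that the second component of $W(\lambda_j)(1,\rho_j)^T$ vanishes too. Thus $W\Pi_1=0$ at $\lambda_j$, and the second symmetry gives $W\Pi_2=0$ at $-\lambda_j$. The zeros of $R_m$ are simple, so \eqref{G} shows that $WG^{-1}$ is holomorphic for $0<|\lambda|<r$. It is $O(\lambda)$ at the origin, because $G^{-1}=O(\lambda^m)$. Therefore $WD^{-1}=WG^{-1}B^{-1}$ lies in both $\cA_{>0}$ and $\cA_{\le0}$, and $W=0$.

\emph{Proof of (ii).} From $M_{k+1}P_k=P_kM_k$ we get $Q_{k+1}P_k=P_kQ_k$ and $G_{k+1}P_k=P_kG_k$. Hence
\begin{equation}\label{two}
\tilde P_k=D_{k+1}P_kD_k^{-1}=B_{k+1}P_kB_k^{-1}.
\end{equation}
The middle expression has no power of $\Lambda$ above $d$, and the last lies in $1+\cA_{>0}$. So $\tilde P_k$ is a polynomial of the required form, and $\tilde c_{k,1}=c_{k,1}+[B_{k+1}]_1-[B_k]_1$.

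The determinant $\det G_k=R_m(\tau/4\lambda)R_m(-\tau/4\lambda)$ is invertible in $\cA_{\le0}$, being within $e^{1/16}-1$ of one. Thus $\det B_k=\det D_k/\det G_k$ lies in $\cA_{\le0}\cap(1+\cA_{>0})$ and equals one. It follows that $\det\tilde P_k=\det P_k$, so \eqref{adm} is preserved. Also $\tilde M_k=B_kM_kB_k^{-1}$ and $\tilde Q_k=B_kQ_kB_k^{-1}$. By \eqref{Ushift}, the points $\tilde Z_k=Z_k+[B_k]_1$ satisfy \eqref{chain}.

It remains to compute $[B_k]_1$. Since $Q_k^2=\lambda^{-2}$, the coefficient of $\Lambda^{1-m}$ in $D_k=B_kG_k$ is
\[
w_{k,m-1}=g_{m-1}+g_m[B_k]_1+\begin{cases}0,&m\text{ even},\\2\ii U_kg_m,&m\text{ odd}.\end{cases}
\]
With $g_{m-1}/g_m=2m(m+1)/\tau$, this is \eqref{fullZ}. We have shown in particular that
\begin{equation}\label{node}
(\tilde Q_k,\tilde Z_k)=\mathcal S_{R_m}(Q_k,Z_k).
\end{equation}

\emph{Proof of (iii).} The conservation laws follow from $\det B_k=1$ and $\tilde M_k=B_kM_kB_k^{-1}$. Equation \eqref{semiLax} can be written as $dP_k/ds=-\frac14\big((Q_{k+1})_{>0}P_k-P_k(Q_k)_{>0}\big)$. By the proof of Lemma 3, the flow over a time $\tau\le\tau_0$ is therefore also given by \eqref{step} and \eqref{two}, with $f=\exp$.

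Now perform two steps of either kind, defined by functions $\varphi'$ and $\varphi''$ of $Q$. Their factorizations are $B'\varphi'(Q)=D'$ and $B''\varphi''(B'QB'^{-1})=D''$. Then
\[
B''B'\,\varphi''(Q)\varphi'(Q)=D''D' .
\]
A factorization whose factors are invertible in $1+\cA_{>0}$ and $\cA_{\le0}$ is unique, because these sets meet only in $1$. The product $\varphi''(Q)\varphi'(Q)$ does not depend on the order of the steps, so neither does $B''B'$. This matrix determines the new $P_k$ by \eqref{two}, and the new $Z_k$ because $[B''B']_1=[B'']_1+[B']_1$. \qed

\section{Proof of Theorem 3}
\emph{Step 1: admissibility.} Let $\xi$ be real, $\zeta=h|\xi|$ and $\theta=\zeta/d$. At $\lambda=\ii\xi$ the transfer matrices are unitary. Iterating their integral equation $p+1$ times therefore gives $|(\Phi_k)_{\le p}(\ii\xi)|\le1+\zeta^{p+1}/(p+1)!$. By \eqref{mu}, $|\mu_{d,l}|\le1/((2d)^ll!)$ for $2l\le d$. Since $P_k=\sum_{2l\le d}\mu_{d,l}(h\lambda)^{2l}(\Phi_k)_{\le d-2l}$, we obtain
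\[
|P_k(\ii\xi)|\le\sum_{2l\le d}\frac{\zeta^{2l}}{(2d)^l\,l!}+\zeta^{d+1}\sum_{2l\le d}\frac{1}{(2d)^l\,l!\,(d+1-2l)!}.
\]
The first sum is at most $(1+\theta^2)^d$, because $\binom dl\ge(d/2)^l/l!$ for $2l\le d$. The second is at most the coefficient of $z^{d+1}$ in $\exp(z+z^2/(2d))$. Evaluation at $z=d$ bounds this coefficient by $e^{3d/2}d^{-d-1}\le(5/d)^{d+1}$. Hence
\[
|P_k(\ii\xi)|\le(1+\theta^2)^d+(5\theta)^{d+1}\le(1+\theta^2)^d(1+25\theta^2)^{(d+1)/2}\le(1+25\theta^2)^{2d}.
\]
By \eqref{norm} this is \eqref{adm}. Theorem 2 now applies at every step, and Lemma 1 gives $|U_k^n|\le\|Q_k^n\|/2\le1/r$. This proves (i).

\emph{Step 2: reduction to a single node.} The exact monodromy matrix $M(y,s)=\Phi(y+\ell,y)$ has $[M]_1=L$ and $|[M]_j|\le\ell^j/j!$, so it lies in $\cM$. By \eqref{Phi}, $M_s=VM-MV$. The coefficient of $\Lambda$ gives $U=\im[M]_2/(2L)$, as in \eqref{tangent}. So Lemma 3 applies: for fixed $y$, the exact pair $(Q(M),Z)$ is advanced by $\mathcal S_{\exp}$. By \eqref{node}, the computed pair at the node $k$ is advanced by $\mathcal S_{R_m}$. Neither map involves $N$, $d$ or the other nodes, and both orbits stay in the ball $\|Q\|\le2/r$. We measure pairs by $\|Q\|+|Z|$. Let $e_k^n$ be the distance between the computed pair and the exact pair at $(kh,n\tau)$.

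\emph{Step 3: stability and time error.} Let $f=R_m$ or $f=\exp$. The $l$th coefficient of $f$ lies in $[0,1/l!]$. On the ball $\|Q\|\le2/r$, Lemma 2 therefore gives
\[
\|B-1\|\le C\tau,\qquad \|B-B'\|\le C\tau\|Q-Q'\|
\]
for the factors in \eqref{step}, and the same bounds hold for their inverses. So $\mathcal S_f$ has Lipschitz constant at most $1+C\tau$ on this ball, uniformly in $m$.

Next let $Q=Q(M)$ and $Y=\tau Q/4$, so that $\|Y\|\le\tau/(2r)\le1/16$. By \eqref{pade},
\[
R_m(Y)=e^Y\mu_m(Y)+e^Y\varepsilon_m(Y).
\]
Since $\mu_m$ is even and $Q^2=\lambda^{-2}$, the element $\mu_m(Y)$ lies in $\cA_{\le0}$. Also $\|e^Y\mu_m(Y)-1\|\le e^{3/16}-1<1/4$. The uniqueness in Lemma 2 gives $B(e^Y\mu_m(Y))=B(e^Y)$, and hence
\[
\|B(R_m(Y))-B(e^Y)\|\le2\|e^Y\varepsilon_m(Y)\|\le2e^{3/16}\frac{(\tau/r)^{2m+1}}{(2m+1)!}.
\]
Thus $e_k^{n+1}\le(1+C\tau)e_k^n+C\tau(\tau/\tau_0)^{2m}/(2m+1)!$, and summation gives
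\begin{equation}\label{gron}
e_k^n\le Ce^{Cn\tau}\left(e_k^0+\frac{(\tau/\tau_0)^{2m}}{(2m+1)!}\right).
\end{equation}
The semi-discrete solution stays admissible by Theorem 1, and Lemma 3 shows that it is advanced by $\mathcal S_{\exp}$ itself. It therefore satisfies \eqref{gron} without the last term.

\emph{Step 4: initial error for Lipschitz data.} Put $F_k=\mu_d(h\lambda)\Phi_k$. Then $|[F_k]_j|\le(3h)^j/j!$, so $\|P_k\|\le\|F_k\|\le e^{3hr}$. The product
\[
F_{k+N-1}\cdots F_k=\mu_d(h\lambda)^NM(kh,0)
\]
lies in $\cM$, and by Lemma 1 it has the same $Q$ as $M(kh,0)$. Replacing its factors by $P_{k+N-1},\dots,P_k$ one at a time shows that it differs from $M_k$ by at most $e^{3\ell r}\sum_{j=0}^{N-1}\|(F_j)_{>d}\|$. Initially $X_k$ is exact, and $2\ii U_k=[Q_k]_0$. Lemma 1 thus gives
\begin{equation}\label{e0}
e_k^0\le CN\max_j\|(F_j)_{>d}\| .
\end{equation}
Since $3hr\le1/N$, we have $\|(F_j)_{>d}\|\le eN^{-d-1}/(d+1)!$. With \eqref{gron} and \eqref{back}, this proves (ii).

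\emph{Step 5: initial error for smooth data.} Now $\sigma(\cdot,0)\in C^d$. In view of \eqref{gron} and \eqref{e0}, it suffices to show that $\|(F_k)_{>d}\|=O(h^{2d+1})$. The implied constants in this step depend only on $d$ and the data. The terms with $j>2d$ are covered by $|[F_k]_j|\le(3h)^j/j!$, so we must prove
\begin{equation}\label{goal}
[F_k]_j=O(h^{2d+1}),\qquad d<j\le2d .
\end{equation}

Put $y=kh+h\eta$, $z=h\lambda$ and
\[
\Phi(y,kh)=\dg{e^{\ii\sigma(y,0)/2}}\,\chi(\eta,z)\,\dg{e^{-\ii\sigma(kh,0)/2}} .
\]
The outer factors are unitary and independent of $\lambda$, and
\[
\chi_\eta=\big(zE+\dg{-\ii h\sigma_y/2}\big)\chi,\qquad \chi(0,z)=1 .
\]
By Taylor's theorem, $-\ii h\sigma_y/2=\sum_{l=1}^{d-1}h^l\gamma_l\eta^{l-1}+O(h^d)$ for $0\le\eta\le1$, with bounded constants $\gamma_l$. Variation of constants then gives, uniformly for $|z|\le1$,
\begin{equation}\label{exp}
\chi=\sum_{p=0}^{d-1}h^p\chi_p+O(h^d),
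\end{equation}
where
\[
\chi_0=e^{\eta zE},\qquad
\chi_p(\eta,z)=\sum_{l=1}^p\int_0^\eta e^{(\eta-\eta')zE}\dg{\gamma_l}\,(\eta')^{l-1}\chi_{p-l}(\eta',z)\,d\eta' .
\]

We claim that the entries of $\chi_p$ are linear combinations of the functions $\eta^az^{-b}e^{\pm\eta z}$ with $a,b\ge0$ and $a+b\le p$. This is clear for $p=0$. If it holds for smaller indices, each term of the integrand is a constant multiple of
\[
e^{\pm\eta z}(\eta')^az^{-b}\qquad\text{or}\qquad e^{\pm\eta z}(\eta')^az^{-b}e^{\mp2\eta'z},\qquad a+b\le p-1 .
\]
Integration over $0\le\eta'\le\eta$, by parts in the second case, raises $a+b$ by one and produces only the exponentials $e^{\pm\eta z}$. This proves the claim.

Because $\mu_d$ is even, \eqref{pade} gives $\mu_d(z)e^{\pm z}=R_d(\pm z)+O(z^{2d+1})$. By the claim, $\mu_d(z)\chi_p(1,z)$ is therefore the sum of a Laurent polynomial with no power above $z^d$ and a term $O(z^{2d+1-p})$. So its coefficient of $z^j$ vanishes for $d<j\le2d-p$.

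Fix $j$ with $d<j\le2d$. In the coefficient of $z^j$ in $\mu_d(z)\chi(1,z)$, only the terms of \eqref{exp} with $p\ge2d+1-j$ survive. By Cauchy's estimate the remainder contributes $O(h^d)$, and $d\ge2d+1-j$. Hence this coefficient is $O(h^{2d+1-j})$. Since $z^j=h^j\lambda^j$, we obtain \eqref{goal}, and (iii) follows. \qed

\begin{thebibliography}{99}
\bibitem{SW} Sch\"afer T and Wayne C E 2004 Propagation of ultra-short optical pulses in cubic nonlinear media \emph{Physica D} \textbf{196} 90
\bibitem{SS} Sakovich A and Sakovich S 2005 The short pulse equation is integrable \emph{J. Phys. Soc. Japan} \textbf{74} 239
\bibitem{LPS} Liu Y, Pelinovsky D and Sakovich A 2009 Wave breaking in the short-pulse equation, arXiv:0905.4668
\bibitem{F} Feng B-F 2012 An integrable coupled short pulse equation \emph{J. Phys. A} \textbf{45} 085202
\bibitem{BS} Brunelli J C and Sakovich S 2012 Hamiltonian integrability of two-component short pulse equations, arXiv:1210.5265
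\bibitem{FMO1} Feng B-F, Maruno K and Ohta Y 2010 Integrable discretizations of the short pulse equation \emph{J. Phys. A} \textbf{43} 085203
\bibitem{FIKMO} Feng B-F, Inoguchi J, Kajiwara K, Maruno K and Ohta Y 2011 Discrete integrable systems and hodograph transformations arising from motions of discrete plane curves, arXiv:1107.1148
\bibitem{FMO2} Feng B-F, Maruno K and Ohta Y 2014 Self-adaptive moving mesh schemes for short pulse type equations and their Lax pairs, arXiv:1403.6191
\bibitem{FCCMO} Feng B-F, Chen J, Chen Y, Maruno K and Ohta Y 2015 Integrable discretizations and self-adaptive moving mesh method for a coupled short pulse equation, arXiv:1508.00243
\bibitem{HMOF} Hori A, Maruno K, Ohta Y and Feng B-F 2025 Integrable self-adaptive moving mesh schemes for multicomponent short pulse type equations with nonzero boundary values, arXiv:2507.03880
\bibitem{HTMOF} Hori A, Tanaka Y, Maruno K, Ohta Y and Feng B-F 2026 Integrable full discretization of the multi-component short pulse equation, arXiv:2607.04756
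\bibitem{SOMF} Sato S, Oguma K, Matsuo T and Feng B-F 2016 A self-adaptive moving mesh method for the short pulse equation via its hodograph link to the sine-Gordon equation, arXiv:1607.05790
\bibitem{BMS} Bobenko A I, Matthes D and Suris Yu B 2002 Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results, arXiv:math/0208042
\bibitem{ZX} Zhang Q and Xia Y 2019 Discontinuous Galerkin methods for short pulse type equations via hodograph transformations, arXiv:1907.07842
\bibitem{Sy} Symes W W 1982 The QR algorithm and scattering for the finite nonperiodic Toda lattice \emph{Physica D} \textbf{4} 275
\bibitem{MV} Moser J and Veselov A P 1991 Discrete versions of some classical integrable systems and factorization of matrix polynomials \emph{Commun. Math. Phys.} \textbf{139} 217
\bibitem{Su} Suris Yu B 2003 \emph{The Problem of Integrable Discretization: Hamiltonian Approach} (Basel: Birkh\"auser)
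\bibitem{K} Kobayashi S 2015 Nonlinear d'Alembert formula for discrete pseudospherical surfaces, arXiv:1505.07189
\bibitem{Sc} Schiff J 2002 Loop groups and discrete KdV equations, arXiv:nlin/0209040
\bibitem{PSW} Pinkall U, Springborn B and Wei\ss mann S 2007 A new doubly discrete analogue of smoke ring flow and the real time simulation of fluid flow \emph{J. Phys. A} \textbf{40} 12563
\bibitem{WP} Wahls S and Poor H V 2015 Fast numerical nonlinear Fourier transforms \emph{IEEE Trans. Inf. Theory} \textbf{61} 6957
\bibitem{CIZ} Calvo M P, Iserles A and Zanna A 1997 Numerical solution of isospectral flows \emph{Math. Comp.} \textbf{66} 1461
\bibitem{ACD} Alama Bronsard Y, Chen X and Dolbeault M 2024 Spectrally accurate fully discrete schemes for some nonlocal and nonlinear integrable PDEs via explicit formulas, arXiv:2412.13480
\bibitem{AL} Alama Bronsard Y and Laurens T 2026 On the convergence of explicit formulas for $L^2$ solutions to the Benjamin--Ono and continuum Calogero--Moser equations, arXiv:2602.19046
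\bibitem{SM} Sato S and Matsuo T 2017 On spatial discretization of evolutionary differential equations on the periodic domain with a mixed derivative, arXiv:1704.03645
\bibitem{W} Widmer Y 2015 On the integrability of the sine-Gordon equation, arXiv:1508.06123
\end{thebibliography}
\end{document}
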